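\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\title[Finite forms of eighteen Kanade--Russell related identities]{Finite forms of eighteen identities related to the modulo nine Kanade--Russell identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P84; Secondary 33D15, 05A17}
\keywords{Kanade--Russell identities, polynomial identities, reflections, bilateral Rogers--Ramanujan sums, positivity}

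\begin{document}

\begin{abstract}
Xia recently proved eighteen sum--product identities conjectured by Warnaar, Uncu and Zudilin, Hickerson, and Konenkov, and asked for finite polynomial refinements of them. We refine all eighteen by evaluating the underlying partition polynomials for every bound on the largest part. The asymmetric and the Hickerson polynomials are given by terminating single sums. For the symmetric polynomials we obtain both a convergent single sum and a terminating sum of divided differences. The eighteen identities and the five Kanade--Russell identities follow as limiting cases. The limits also give two-term product formulas for the six symmetric reflected sums, a partition interpretation that proves a stronger form of the positivity observed by Uncu and Zudilin, and four companions of Konenkov's identities.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan identities
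\begin{equation}\label{RR}
G(q):=\sum_{k\ge0}\frac{q^{k^2}}{(q;q)_k}=\frac1{(q,q^4;q^5)_\infty},\qquad
H(q):=\sum_{k\ge0}\frac{q^{k^2+k}}{(q;q)_k}=\frac1{(q^2,q^3;q^5)_\infty}
\end{equation}
are limits of identities between polynomials. Unless stated otherwise, $0<|q|<1$, and limits are taken coefficientwise. For $n\ge0$ we write
\[
(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j),\qquad (a;q)_{-n}:=\frac1{(aq^{-n};q)_n},
\]
allowing $n=\infty$ in the first definition. Several entries before the semicolon denote a product. We put $J_m:=(q^m;q^m)_\infty$ and $J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty$. Gaussian coefficients vanish outside their usual range. Throughout, $\zeta$ is either primitive cube root of unity, and
\[
p:=q^3,\qquad Q:=q^9,\qquad r:=\zeta q .
\]

The polynomial forms of \eqref{RR}, due to Schur \cite{Schur} and Andrews \cite{And70}, evaluate the generating function of partitions with difference at least two and bounded largest part. They contain more than \eqref{RR}, since the reflection $q\mapsto q^{-1}$ leads to different limits \cite{And81}.

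Kanade and Russell \cite{KR,Russell} conjectured five partition identities of modulus nine. Their double-sum forms are due to Kur\c{s}ung\"oz \cite{Kur} and, for the fifth, to Uncu and Zudilin \cite{UZ}. All five were proved by Xia \cite{Xia1}, and the three symmetric ones also by Mizuno \cite{Miz}. Warnaar (see \cite{UZ}) and Uncu and Zudilin conjectured ten evaluations of the reflected limits. Four identities involving $\zeta$ were conjectured by Hickerson (see \cite{Kon}), and four reflections of these by Konenkov \cite{Kon}. Xia \cite{Xia2} proved these eighteen conjectures, using Nahm-sum duals, $q$-Airy functions and a computer verification of modular identities. The first problem left open in \cite[Section 7]{Xia2} asks for finite polynomial refinements of them. This paper supplies such refinements.

We first recall the infinite identities. For $\delta\in\{0,1\}$ and integers $a,b$, with $a\le1$ in the second line, let
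\begin{align*}
\cS(a,b)&:=\sum_{j,s\ge0}\frac{q^{j^2+3js+3s^2+aj+bs}}{(q;q)_j(p;p)_s},\\
T_\delta(a,b)&:=\chi(a=\delta=1)+\sum_{j,s\ge0}\frac{q^{j^2-3js+3s^2+aj+bs}}{(p;p)_s}\qb{3s-j-a-\delta}{j},
\end{align*}
where $\chi$ is $1$ or $0$ according as its argument is true or false. The reflected sums are defined by
\begin{gather*}
q^\delta F_{2-\delta}=T_\delta(0,0),\qquad F_{4-\delta}=T_\delta(-1,3),\qquad q^{2-2\delta}F_{6-\delta}=T_\delta(1,0),\\
q^{2\delta}F_{7+\delta}=T_\delta(0,1),\qquad q^{2\delta}F_{9+\delta}=(1+q)T_\delta(0,2)+q^2T_\delta(-1,5),\\
\cK^{(\delta)}_{1,\zeta}=T_\delta(1,-1)-\zeta T_\delta(0,2),\qquad
\cK^{(\delta)}_{2,\zeta}=T_\delta(1,-2)+\zeta^2qT_\delta(-2,4).
\end{gather*}
For $i=1,2,3$ we always put $e:=2^{i-1}$. The products are
\begin{gather*}
P_i:=\frac{J_9}{J_3(q^e,q^{9-e};Q)_\infty}\quad(i\le3),\qquad
P_4:=\frac1{(q^2;p)_\infty(q^3;Q)_\infty},\qquad
P_5:=\frac1{(q;p)_\infty(q^6;Q)_\infty},\\
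\mathsf H_{1,\zeta}:=\frac1{(q,q^2,\zeta^2q,\zeta q^3;p)_\infty},\qquad
\mathsf H_{2,\zeta}:=\frac1{(q,q^2,\zeta q^2,\zeta^2q^3;p)_\infty},
\end{gather*}
and $\br{a,b,c,d}:=J_{45}^5/(J_3J_{a,45}J_{b,45}J_{c,45}J_{d,45})$. The Kanade--Russell identities are
\begin{equation}\label{KR}
\bigl(\cS(0,0),\ \cS(1,3),\ \cS(2,3),\ \cS(1,2),\ \cS(1,4)+q\cS(2,4)\bigr)=(P_1,\dots,P_5).
\end{equation}
The eighteen identities of \cite[Theorems 1.1--1.4]{Xia2} are
\begin{gather}
\begin{aligned}
F_1&=\br{2,8,11,20}+q^3\br{2,14,20,22}-q^8\br{17,19,20,22},\\
F_2&=\br{1,7,11,20}+q^6\br{11,13,14,20}-q^6\br{8,14,19,20},\\
F_3&=\br{2,5,14,22}-q^2\br{5,7,16,17}-q^5\br{5,17,19,22},\\
F_4&=\br{2,5,16,19}-q^2\br{5,8,14,19}+q^2\br{5,11,13,14},\\
F_5&=\br{4,7,10,13}-q^4\br{7,10,16,17}-q^7\br{10,17,19,22},\\
F_6&=\br{2,10,16,19}+q\br{4,10,16,22}-q^2\br{8,10,14,19},
\end{aligned}\label{X1}\\
F_{2i-1}=P_iG(Q),\qquad F_{2i}=P_iH(Q)\qquad(i=4,5),\label{X2}\\
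\cS(1,1)-\zeta q\cS(2,4)=\mathsf H_{1,\zeta},\qquad
\cS(0,-1)+\zeta^2\cS(0,2)=-\zeta\mathsf H_{2,\zeta},\label{X3}\\
\cK^{(0)}_{i,\zeta}=-\zeta\,\mathsf H_{i,\zeta^2}H(\zeta^2q)\qquad(i=1,2).\label{X4}
\end{gather}
The products in \eqref{X3} and \eqref{X4} take the form printed in \cite{Xia2} on splitting $H(\zeta^2q)$ modulo $15$ and using $(1-t)(1-\zeta t)(1-\zeta^2t)=1-t^3$.

We next define the polynomials. Call a partition \emph{admissible} if parts at distance two differ by at least $3$, and consecutive parts that differ by at most $1$ have sum divisible by $3$. For $i=1,2,3$ and $N\ge0$, let
\[
K_{i,N}(x)=K_{i,N}(x;q):=\sum_\lambda x^{\ell(\lambda)}q^{|\lambda|},
\]
where $\lambda$ runs over the admissible partitions with parts in $[i,N]$, and $\ell(\lambda)$ is the number of parts. Set $K_{i,-1}:=\chi(i=1)$. The finite forms of the sums in \eqref{KR} and \eqref{X3} are
\begin{align*}
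R_{i,N}&:=K_{i,N}(1)\quad(i=1,2,3),\\
R_{4,N}&:=K_{1,N}(q),\qquad R_{5,N}:=(1+q)K_{1,N}(q^2)+q^2K_{2,N}(q^2),\\
L_{1,N}&:=(1-\zeta q)K_{1,N}(q^2)+q^2K_{2,N}(q^2)+q^4K_{3,N}(q^2),\\
L_{2,N}&:=K_{1,N}(q)+qK_{2,N}(q)-\zeta^2q^2K_{3,N}(q).
\end{align*}
Up to a shift of $N$ when $i=4,5$, the polynomial $R_{i,N}$ counts the Kanade--Russell partitions with parts at most $N$, as in \cite{UZ}. A star denotes the reflection $(q,\zeta)\mapsto(q^{-1},\zeta^{-1})$. It is enough to treat $N=3n-1$ and $N=3n$, because
\begin{equation}\label{third}
K_{i,3n+1}(x)=K_{i,3n}(x)+xq^{3n+1}K_{i,3n-1}(x).
\end{equation}

For a polynomial $g$, put
\[
\Lambda_{n,e}(g):=\sum_{j=0}^{\deg g}
\frac{(-1)^jQ^{\binom{j+1}2}\,g[\eta_0,\dots,\eta_j]}
{(q^e;Q)_{\lceil n/2\rceil-j}\,(q^{9-e};Q)_{\lfloor n/2\rfloor-j}},
\qquad \eta_j:=Q^j+Q^{n-j}.
\]
The divided differences are those of Newton's expansion $g(X)=\sum_jg[\eta_0,\dots,\eta_j]\prod_{l<j}(X-\eta_l)$, so repeated nodes are allowed. Let
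\[
\Pi_n(X):=\prod_{l=0}^{n-1}\bigl(X-q^{3n+3l+1}-q^{6n-3l-1}\bigr),
\]
and let $\Pi_n^-$ be the same product without the factor $l=0$.

\begin{theorem}\label{thm:sym}
Let $i\in\{1,2,3\}$, $n\ge1$ and $t_k:=q^{9k+e}$. Then
\begin{equation}\label{symfin}
R_{i,3n-1}=\frac{1-q^{3n+1}}{(p;p)_{n-1}}\,\Lambda_{n,e}(\Pi_n^-),\qquad
R_{i,3n}=\frac{\Lambda_{n,e}(\Pi_n)}{(p;p)_n}.
\end{equation}
The reflected polynomials are the following single sums over $k\ge-\lfloor n/2\rfloor$:
\begin{align}
q^{3n^2+1-e}R_{i,3n-1}^*&=\frac{1-q^{3n+1}}{(p;p)_{n-1}}
\sum_k(-q^e)^kQ^{\binom{k+1}2}
\frac{(1-Q^nt_k^2)(q^{3n+2}t_k,q^{3n+4}t_k;p)_{n-1}}{(t_k;Q)_{n+1}},\label{sym0}\\
q^{3n^2+3n}R_{i,3n}^*&=\frac1{(p;p)_n}
\sum_k(-q^e)^kQ^{\binom k2}
\frac{(1-Q^nt_k^2)(q^{3n+1}t_k,q^{3n+2}t_k;p)_n}{(t_k;Q)_{n+1}}.\label{sym1}
\end{align}
\end{theorem}

In the other cases the single sums terminate. From now on $y:=xp^n$. Define
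\[
\Gamma_{m,k}(a;b):=\frac{1-ab^{m-2k}}{(b;b)_k(a;b)_{m-k+1}},\qquad
\Omega_{n,j}:=\frac{(qx^2,q^2x^2;p)_{2n-j}}{(px;p)_n(qx,q^2x;p)_{n-j}}.
\]

\begin{theorem}\label{thm:asym}
Let $(i,x)=(4,q)$ or $(5,q^2)$. For $n\ge0$,
\begin{align}
\frac{R_{i,3n-1}}{R_{i,-1}}&=\frac{1-qy}{1-qx}\sum_{0\le3k\le n+1}y^{3k}\,\Gamma_{n,k}(x^3;Q)
\frac{(x^2/q,qx^2;p)_{2n-3k}}{(x;p)_n(q^2x,q^4x;p)_{n-3k}},\label{as0}\\
\frac{R_{i,3n}}{R_{i,0}}&=\sum_{0\le3k\le n}(Qy^3)^k\,\Gamma_{n,k}(x^3;Q)\,\Omega_{n,3k}.\label{as1}
\end{align}
Here $R_{4,-1}=R_{4,0}=1$, $R_{5,-1}=1+q$ and $R_{5,0}=1+q+q^2$.
\end{theorem}

\begin{theorem}\label{thm:hick}
Let $(i,x)=(1,q^2)$ or $(2,q)$. For $n\ge0$,
\begin{align}
\frac{L_{i,3n-1}}{L_{i,-1}}&=\sum_{k=0}^n(ry)^k\,\Gamma_{3n,k}(x;r)\,\Omega_{n,k},\label{hi0}\\
\frac{L_{i,3n}-\zeta^2qyL_{i,3n-1}}{L_{i,-1}}&=(1-q^2y)\sum_{k=0}^{n+1}(ry)^k\,\Gamma_{3n+2,k}(x;r)\,\Omega_{n,k-1}.\label{hi1}
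\end{align}
Here $L_{1,-1}=1-r$ and $L_{2,-1}=1$.
\end{theorem}

For example, \eqref{as1} with $i=4$ reads
\[
R_{4,3n}=\sum_{0\le3k\le n}
\frac{q^{9nk+12k}(1-q^{9n-18k+3})(q^3,q^4;q^3)_{2n-3k}}
{(q^4;q^3)_n(q^9;q^9)_k(q^3;q^9)_{n-k+1}(q^2,q^3;q^3)_{n-3k}}.
\]
As $n\to\infty$ only the term $k=0$ survives, which gives the fourth Kanade--Russell identity. After normalization, reflection replaces $q^{9nk+12k}$ by $q^{9k^2+9k}$, and the limit becomes Warnaar's product $P_4H(Q)$.

The limit of Theorem~\ref{thm:sym} gives the following.

\begin{theorem}\label{thm:pos}
For $i\in\{1,2,3\}$ and $\delta\in\{0,1\}$,
\begin{equation}\label{bil}
J_3F_{2i-\delta}=\sum_{k\in\mathbb Z}\frac{(-q^e)^kQ^{\binom{k+1-\delta}2}}{(q^{9k+e};Q)_\infty}
=\frac{J_{5e+18-9\delta,45}+q^{(2\delta+1)e}J_{5e+27+9\delta,45}}{(q^{2e},q^{9-2e};Q)_\infty}.
\end{equation}
These six series have nonnegative coefficients.
\end{theorem}

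Uncu and Zudilin \cite[Section 4]{UZ} observed numerically, without an explanation, that the right sides of \eqref{X1} remain nonnegative after multiplication by $J_3/J_{45}$. Theorem~\ref{thm:pos} proves this and shows that the factor $1/J_{45}$ is unnecessary. The partitions counted by \eqref{bil} are described in Proposition~\ref{prop:part}.

\begin{theorem}\label{thm:lim}
The identities \eqref{KR}--\eqref{X4} follow from Theorems~\ref{thm:sym}--\ref{thm:hick} as $n\to\infty$. So do the four further identities
\begin{equation}\label{new}
\cK^{(1)}_{i,\zeta}=\mathsf H_{i,\zeta^2}\,G(\zeta^2q)\qquad(i=1,2).
\end{equation}
\end{theorem}

Konenkov \cite[Section 1]{Kon} remarked that some identities seemed to be missing from his list, and \eqref{new} completes it.

Our summand in base $Q$ comes from Xia's kernel $K_n(t;\mathfrak q)$ in \cite[Section 3]{Xia2}, taken at $\mathfrak q=q^{-1}$ and continued to negative, possibly fractional, indices. Lemma~\ref{lem:kernel} is a symmetric version of his rational certificates (see also \cite{Xia1}). Xia sums residues at the poles of the kernel. We instead sum the kernel along a geometric progression and stop at one of its zeros, and this produces the polynomials with bounded largest part. Theorem~\ref{thm:hick} needs a second kernel, in the base $\zeta q$.

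Section 2 contains the recurrences, the limits of the polynomials, and the telescoping argument. Theorems~\ref{thm:sym}, \ref{thm:asym} and \ref{thm:hick} are proved in Sections 3, 4 and 5. Section 6 proves Theorems~\ref{thm:pos} and \ref{thm:lim}, and Section 7 lists what remains open. None of \eqref{KR}--\eqref{X4} is assumed in the proofs.

\section{Preliminaries}

The recurrences in the first lemma go back to \cite{KR}.

\begin{lemma}\label{lem:rec}
Equation \eqref{third} holds for $n\ge0$. Let $X_N=\sum_{i=1}^3\lambda_iK_{i,N}(x)$, and put $a_n:=X_{3n-1}$, $c_n:=X_{3n}$ and $c_{-1}:=\lambda_3/x^2$. Then
\begin{align}
c_n&=a_n+y(1+y)c_{n-1}+q^{-2}y^2a_{n-1}&&(n\ge1),\label{I}\\
a_{n+1}&=(1+q^2y)(c_n+qya_n)-q^2y^3c_{n-1}&&(n\ge0).\label{II}
\end{align}
\end{lemma}

\begin{proof}
Only multiples of $3$ can be repeated, and parts differing by one must be $3m+1$ and $3m+2$. Removing the largest part gives, for $n\ge1$,
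\begin{gather*}
X_{3n}=X_{3n-1}+yX_{3n-2}+y^2X_{3n-3},\qquad X_{3n+1}=X_{3n}+qyX_{3n-1},\\
X_{3n+2}=X_{3n+1}+q^2y\,(X_{3n+1}-y^2X_{3n-3}).
\end{gather*}
The last relation holds because $3n+2$ can be adjoined exactly when $3n$ is not repeated. For $n=0$ the last two relations are immediate if $X_{-3}$ is read as $c_{-1}$. Now eliminate $X_{3n-2}$ and $X_{3n+1}$.
\end{proof}

Write $\mathbf K_N:=(K_{1,N},K_{2,N},K_{3,N})^{\mathsf T}$ and $\cN_{n,\delta}:=x^{2n}q^{3n^2}(qy)^\delta$.

\begin{lemma}\label{lem:limits}
Let $x=q^b$ with an integer $b\ge0$. Then
\begin{align}
\lim_{N\to\infty}\mathbf K_N(x)&=\bigl(\cS(b,2b),\ \cS(b+1,2b+3),\ \cS(b+2,2b+3)\bigr)^{\mathsf T},\label{dirlim}\\
\lim_{n\to\infty}\cN_{n,\delta}\,\mathbf K_{3n-1+\delta}(x)^*&=\bigl(T_\delta(0,b),\ qxT_\delta(-1,b+3),\ qxT_\delta(1,b)\bigr)^{\mathsf T}.\label{reflim}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{dirlim} is the case $x=q^b$ of Kur\c{s}ung\"oz's generating functions \cite{Kur}.

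For \eqref{reflim} we use two matrices from \cite[Section 3]{Xia2}:
\begin{align*}
\mathbf M(x)&:=\begin{pmatrix}(1+qx)(1+q^2x)&px(1+qx)&p^2x^2\\1+q^2x&px&p^2x^2\\1&px&p^2x^2\end{pmatrix},\\
\mathbf D(x)&:=\begin{pmatrix}(1+qx)(1+q^2x)&px(1+qx)&qx\\1+q^2x&px&1\\q^2x&px&1\end{pmatrix}.
\end{align*}
The parts at most $3$ of an admissible partition form one of $\emptyset$, $(1)$, $(2)$, $(1,2)$, $(3)$, $(1,3)$, $(3,3)$. The remaining parts must then be at least $4,4,4,4,5,5,6$, respectively. Hence $\mathbf K_{N+3}(x)=\mathbf M(x)\mathbf K_N(px)$, and this holds for $N=-1$ by inspection. It follows that the vectors
\[
\mathbf Y_n(x):=\cN_{n,\delta}\operatorname{diag}\bigl(1,(qx)^{-1},(qx)^{-1}\bigr)\,\mathbf K_{3n-1+\delta}(x^{-1};q^{-1})
\]
satisfy $\mathbf Y_{n+1}(x)=\mathbf D(x)\mathbf Y_n(px)$ and $\mathbf Y_1(q^b)=(1-\delta,1,\delta)^{\mathsf T}+O(q^b)$.

The Gaussian recurrence and the shift $s\mapsto s+1$ give, respectively,
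\begin{equation}\label{Tcont}
\begin{aligned}
T_\delta(a,b)&=T_\delta(a+1,b)+q^{a+1}T_\delta(a+2,b-3)&&(a\le-1),\\
T_\delta(a,b)&=T_\delta(a,b+3)+q^{b+3}T_\delta(a-3,b+6)&&(a\le1).
\end{aligned}
\end{equation}
Therefore $\mathbf T(b):=(T_\delta(0,b),T_\delta(-1,b+3),T_\delta(1,b))^{\mathsf T}$ satisfies $\mathbf T(b)=\mathbf D(q^b)\mathbf T(b+3)$; compare \cite[Lemmas 2.3 and 3.1]{Xia2}. Separating the terms with $s=0$ shows that $\mathbf T(b)=(1-\delta,1,\delta)^{\mathsf T}+O(q^b)$. Iterating both recurrences $n-1$ times gives $\mathbf Y_n(q^b)-\mathbf T(b)=O(q^{3n-3})$.
\end{proof}

We shall use the following observation for absolutely convergent sums:
\begin{equation}\label{tel}
\sum_{k\le\kappa}(\mathsf f_k-\mathsf g_k)=\sum_{k\le\kappa'}(\mathsf f_k-\mathsf g_{k+1})
\quad\text{if}\quad
\begin{cases}\kappa=\kappa'+1\text{ and }\mathsf f_\kappa=0,&\text{or}\\ \kappa=\kappa'\text{ and }\mathsf g_{\kappa+1}=0.\end{cases}
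\end{equation}

Let $x,z$ be indeterminates. For $n\ge0$ and $k\in\mathbb Z$, put
\[
w:=zQ^{-k},\qquad U:=\frac1{yw},\qquad V:=y^2w,
\]
so that $UV=y$, and define
\begin{align*}
W_{n,k}&:=\frac{y^{3k+1}z^{-n}\,(qx^2z,q^2x^2z;p)_{2n-3k}}{(px;p)_n(qxz,q^2xz;p)_{n-3k}(Q/z;Q)_k(x^3z;Q)_{n-k+1}},\\
\alpha&:=\frac{(1-y)(1-qy)\,w}{(1-qyw)(1-y^2w/q)}=-\frac{(1-y)(1-qy)}{qy(1-U/q)(1-V/q)}.
\end{align*}
We shall replace $x$ and $z$, one after the other, by powers of $q$. A product such as $\alpha W_{n,k}$ is always reduced as a rational function before each substitution.

\begin{lemma}\label{lem:kernel}
Let $|q|\ne0,1$ and $n_0\ge1$, and specialize $x,z$ with $x\in\{1,q,q^2\}$. Suppose that, for $n\ge n_0-1$, the numbers $W_{n,k}/((1-U/q)(1-V/q))$ are finite and decay faster than every geometric sequence as $k\to-\infty$. Let $\kappa_n$ be integers such that, for every $n\ge n_0$, one of the following holds:
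\begin{itemize}
\item[(i)] $\kappa_n=\kappa_{n-1}+1$, and $(1-qU)W_{n,k}/(1-V/q)=0$ at $k=\kappa_n$;
\item[(ii)] $\kappa_n=\kappa_{n-1}$, and $(1-qV)W_{n,k}/(1-U/q)=0$ at $k=\kappa_n+1$.
\end{itemize}
Then \eqref{I} and \eqref{II} are satisfied, for $n\ge n_0$, by
\[
a_n:=\sum_{k\le\kappa_n}\alpha\,(U-V)W_{n,k},\qquad c_n:=\sum_{k\le\kappa_n}(U-V)W_{n,k}.
\]
\end{lemma}

\begin{proof}
Let $\phi(t):=(1-qt)(1-q^2t)$. Cancelling factors gives
\begin{equation}\label{quot}
\frac{W_{n-1,k}}{W_{n,k}}=\frac{(1-y)(1-yV)\phi(U)}{p^2yU^3\phi(V/p)\phi(V/p^2)},\qquad
\frac{W_{n-1,k-1}}{W_{n,k}}=\frac{(1-y)(1-yU)\phi(V)}{p^2yV^3\phi(U/p)\phi(U/p^2)}.
\end{equation}
At $(n-1,k)$ the pair $(U,V)$ becomes $(pU,V/p^2)$, and at $(n-1,k-1)$ it becomes $(U/p^2,pV)$. For $j=0,1,2$ define the following functions, in which $y$ stands for the product of the two arguments:
\begin{align*}
f_j(U,V)&:=(1-y)V^j\frac{(1-yV)(1-qU)}{1-V/q},\\
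g_j(U,V)&:=y(p^2V)^j\frac{(U-qy)(U-q^2y)(U-q^4y)}{1-U/q}.
\end{align*}
By \eqref{quot},
\[
f_j(U,V)W_{n,k}=g_j(pU,V/p^2)W_{n-1,k},\qquad f_j(V,U)W_{n,k}=g_j(pV,U/p^2)W_{n-1,k-1}.
\]
Call these two quantities $\mathsf f_k$ and $\mathsf g_k$, and write $\{f\}:=(f(U,V)-f(V,U))/(U-V)$. Conditions (i) and (ii) allow us to apply \eqref{tel}. For $n\ge n_0$ we obtain
\begin{equation}\label{edge}
\sum_{k\le\kappa_n}\{f_j\}(U-V)W_{n,k}=\sum_{k\le\kappa_{n-1}}\{g_j\}(U-V)W_{n-1,k},
\end{equation}
where $U,V,y$ on the right are taken at $(n-1,k)$.

For fixed $y$, each of $f_j,g_j$ is a Laurent polynomial in $U$ plus one simple fraction. Moreover, $\{U\}=-\{V\}=1$, $\{U^2\}=-\{V^2\}=U+V$, and
\[
\Bigl\{\frac1{1-V/q}\Bigr\}=-\Bigl\{\frac1{1-U/q}\Bigr\}=\frac{y\alpha}{(1-y)(1-qy)}.
\]
Partial fractions therefore give
\begin{align*}
\{f_0\}&=(1-y)(y\alpha-q),\\
\{f_1\}&=qy(1-y)(\alpha-1),\\
\{f_2\}&=q(1-y)\bigl(qy\alpha+1-qy+qy^2-y(U+V)\bigr),\\
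\{g_0\}&=-qy\bigl(U+V+q-(q+q^2+q^4)y+q^2y(1-py)\alpha\bigr),\\
\{g_1\}&=-q^7y^2(1-py)(1+py+qy\alpha),\\
\{g_2\}&=q^{13}y^4\bigl(q^6(U+V)-q^2-q^4-q^5+q^5y-(1-py)\alpha\bigr).
\end{align*}
The case $j=1$ of \eqref{edge}, divided by $qy(1-y)$, is \eqref{I}.

Put $d_n:=\sum_{k\le\kappa_n}(U^2-V^2)W_{n,k}$. Add $q^9y^3$ times the case $j=0$ to the case $j=2$, and divide by $q(1-y)$. The term $d_{n-1}$ cancels, leaving
\begin{align*}
yd_n={}&(1-qy+qy^2-q^9y^3)c_n+(qy+q^8y^4)a_n\\
&+q^2(1+q^2)(1+q^3)y^4c_{n-1}+y^4(1+q^5y)a_{n-1}.
\end{align*}
Eliminating $a_{n-1}$ by \eqref{I}, we find
\begin{align*}
yd_n={}&(1-qy+qy^2+q^2y^2+q^7y^3-q^9y^3)c_n+qy(1-qy)(1-p^2y^2)a_n\\
&-q^2y^3(1-q^2y)(1-py)c_{n-1}.
\end{align*}
On the other hand, the case $j=0$ and \eqref{I}, both taken at $n+1$, give
\begin{align*}
yd_n={}&(1-py)\bigl((1-q^2y)a_{n+1}+py(1+py)c_n+(q^4-q^2)y^2a_n\bigr)\\
&-y\bigl(q-(q+q^2+q^4)y\bigr)c_n.
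\end{align*}
Equating the last two expressions and dividing by $(1-q^2y)(1-py)$ yields \eqref{II}.
\end{proof}

\section{The symmetric polynomials}

In this section $x=1$ and $z=q^e$, substituted in this order, and we begin with $|q|>1$. Put $u:=yU=Q^k/z$ and $v:=yV=zQ^{n-k}$.

\begin{lemma}\label{lem:newton}
For $|q|>1$ and every polynomial $g$,
\[
\sum_{k\le\lfloor n/2\rfloor}\frac{(u-v)\,g(u+v)}{(Q/z;Q)_k(z;Q)_{n-k+1}}=\Lambda_{n,e}(g).
\]
\end{lemma}

\begin{proof}
Since $uv=Q^n$, we have $u+v-\eta_l=-Q^l(1-uQ^{-l})(1-vQ^{-l})$. With
$\rho_{j,k}:=1/((Q/z;Q)_{k-j}(z;Q)_{n-k-j})$, it follows that
\[
\frac{(u-v)\prod_{l<j}(u+v-\eta_l)}{(Q/z;Q)_k(z;Q)_{n-k+1}}=(-1)^jQ^{\binom{j+1}2}(\rho_{j,k}-\rho_{j,k-1}).
\]
As $k\to-\infty$ we have $|\rho_{j,k}|\le|Q|^{-k^2/2+O(|k|)}$. Insert Newton's expansion of $g$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
At $x=1$,
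\begin{equation}\label{Wsym}
W_{n,k}=\frac{yw^{-n}(qyw,q^2yw;p)_n}{(p;p)_n(Q/z;Q)_k(z;Q)_{n-k+1}}.
\end{equation}
The numerator consists, apart from a monomial, of the factors $1-q^mw$ with $3n<m<6n$ and $3\nmid m$. For $n\ge1$, the factors with $m=3n+1$ and $m=6n-1$ cancel $1-U/q$ and $1-V/q$. The finiteness and decay hypotheses of Lemma~\ref{lem:kernel} thus hold with $n_0=2$.

Take $\kappa_n=\lfloor n/2\rfloor$. Let $n\ge2$ be even. At $k=\kappa_n$ we have $w=q^{-m}$, where $m=9n/2-e$ is prime to $3$ and $3n-1\le m\le6n-2$. If $m=3n-1$, then $1-qU=0$. Otherwise an uncancelled factor of \eqref{Wsym} vanishes. So (i) holds. Let $n\ge3$ be odd. At $k=\kappa_n+1$ we have $m=9(n+1)/2-e$ and $3n+2\le m\le6n-1$, so (ii) holds. Hence $a_n,c_n$ satisfy \eqref{I} and \eqref{II} for $n\ge2$.

Pair the numerator factors by means of
\[
w^{-1}(1-q^mw)(1-q^{9n-m}w)=u+v-q^m-q^{9n-m}.
\]
Lemma~\ref{lem:newton} then shows that $a_n$ and $c_n$ are the right sides of \eqref{symfin}. In particular,
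\begin{gather*}
a_1=\frac{1-q^4}{1-q^e},\qquad
c_1=\frac1{1-q^3}\Bigl(\frac{(1-q^4)(1-q^5)}{1-q^e}+q^{9-e}-q^9\Bigr),\\
a_2=\frac{1-q^7}{1-q^3}\Bigl(\frac{(1-q^8)(1-q^{10})}{(1-q^e)(1-q^{9-e})}-q^9\Bigr).
\end{gather*}
For $e=1,2,4$ these are polynomials with the following coefficients, listed in increasing degree:
\[
\begin{array}{c|l|l|l}
e&a_1&c_1&a_2\\\hline
1&1,1,1,1&1,1,1,2,1,0,1&1,1,1,2,2,2,3,2,2,2,1,1,1\\
2&1,0,1&1,0,1,1,0,0,1&1,0,1,1,1,1,2,1,1,1,0,1\\
4&1&1,0,0,1,0,0,1&1,0,0,1,1,1,1,0,1,1
\end{array}
\]
They agree with $R_{i,2},R_{i,3},R_{i,5}$. Lemma~\ref{lem:rec} and induction prove \eqref{symfin} for $|q|>1$, and hence as an identity of rational functions.

Now replace $k$ by $-k$ in the series for $c_n$, so that $w=t_k$. Since $1/(Q/z;Q)_{-k}=(-z)^{-k}Q^{-\binom k2}(z;Q)_k$, we have, for $|q|>1$,
\[
R_{i,3n}=\sum_{k\ge-\lfloor n/2\rfloor}(-z)^{-k}Q^{-\binom k2}t_k^{-n-1}\gamma_k,\qquad
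\gamma_k:=\frac{(1-Q^nt_k^2)(qyt_k,q^2yt_k;p)_n}{(p;p)_n(t_k;Q)_{n+1}}.
\]
The series for $R_{i,3n-1}$ has the additional factor $\alpha$. Reflecting each factor gives
\[
(t_k^{-n-1}\gamma_k)^*=q^{-3n^2-3n}\gamma_k,\qquad \alpha^*=(y/q)\alpha.
\]
Replacing $q$ by $q^{-1}$ therefore proves \eqref{sym0} and \eqref{sym1}.
\end{proof}

\section{The asymmetric polynomials}

In this section and the next, $x$ is specialized to $q^\epsilon$ with $\epsilon\in\{1,2\}$.

\begin{lemma}\label{lem:zero}
For $n\ge0$ and $j\in\mathbb Z$, the rational function $\Omega_{n,j}$ of $x$ is regular at $x=q^\epsilon$. It vanishes there if $n<j<2n+\epsilon$.
\end{lemma}

\begin{proof}
None of the shifted factorials in $\Omega_{n,j}$ vanishes at $x=q^\epsilon$, and only two of them can have a pole. The denominator factor $(q^{3-\epsilon}x;p)_{n-j}$ has a simple pole exactly when $j>n$. The numerator factor $(q^\epsilon x^2;p)_{2n-j}$ has a simple pole exactly when $j\ge2n+\epsilon$.
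\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
In Lemma~\ref{lem:kernel}, put first $z=1$ and then $x=q^\epsilon$. Take $n_0=1$ and $\kappa_n=\lfloor(n+1)/3\rfloor$. Then $W_{n,k}=0$ for $k<0$. For $k\ge0$, the kernel $W_{n,k}$ is $\Omega_{n,3k}$ times a regular factor, and
\[
(U-V)W_{n,k}=(Qy^3)^k\,\Gamma_{n,k}(x^3;Q)\,\Omega_{n,3k}.
\]
The factor $1-U/q$ vanishes only for $\epsilon=2$ and $3k=n+1$. The factor $1-V/q$ vanishes only for $\epsilon=2$ and $3k=2n+1$. These cases do not overlap, and in both $\Omega_{n,3k}=0$. So the finiteness hypothesis holds.

If $3\mid n+1$, then $k=\kappa_n$ satisfies $n<3k\le2n$, and (i) follows from Lemma~\ref{lem:zero}. For every other $n\ge1$, the index $k=\kappa_n+1$ satisfies $n+1<3k\le2n+1$. Then $W_{n,k}=0$, unless $\epsilon=1$ and $3k=2n+1$, in which case $1-qV=0$. So (ii) holds. Hence $a_n,c_n$ satisfy \eqref{I} and \eqref{II} for $n\ge1$.

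We have $c_0=1$ and $a_0=(1-x)/(1-x^2/q)=R_{i,-1}/R_{i,0}$. The right side of \eqref{as1} is $c_n$. Absorbing $\alpha$ into the shifted factorials shows that the right side of \eqref{as0} is $a_n/a_0$. Finally,
\[
\frac{a_1}{a_0}=\frac{(x^2/q,qx^2;p)_2}{(1-x^3)(x;q)_3}=
\begin{cases}(1+q^2)(1+q^3),&x=q,\\ (1+q^4)(1-q^5)/(1-q^2),&x=q^2,\end{cases}
\]
which is $R_{i,2}/R_{i,-1}$. The theorem follows from Lemma~\ref{lem:rec} by induction.
\end{proof}

\section{The Hickerson polynomials}

For $m=3n+j$ with $n\ge0$ and $j\in\{0,1,2\}$, define
\[
Z_{m,k}:=\frac{L_{i,-1}\,y^k}{(r;r)_k(x;r)_{m-k+1}}\times
\begin{cases}
\Omega_{n,k},&j=0,\\
\Omega_{n,k}\,(1-qy^2p^{-k})/(1-qyp^{-k}),&j=1,\\
\Omega_{n,k-1},&j=2.
\end{cases}
\]
This is zero for $k<0$. It is regular at $x=q^\epsilon$ by Lemma~\ref{lem:zero}, since $1-qyp^{-k}$ vanishes only for $\epsilon=2$ and $k=n+1$. For a Laurent polynomial $h(t)$, put
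\[
\cL_m(h):=\sum_{0\le3k\le m+\epsilon}\bigl(h(r^k)-h(xr^{m-k})\bigr)Z_{m,k}.
\]
Clearly
\begin{equation}\label{odd}
\cL_m(1)=0,\qquad \cL_m(t^{-l})=-(xr^m)^{-l}\cL_m(t^l).
\end{equation}

\begin{lemma}\label{lem:twist}
Let $m=3n+j$ with $n\ge0$ and $j\in\{1,2,3\}$. Put
\begin{align*}
\phi_j(t)&:=1-q^jy^2t^{-3},&\psi_j(t)&:=(1-r^jy/t)(1-q^jyt^{-3})\qquad(j=1,2),\\
\phi_3(t)&:=(1-q^4y^2t^{-3})(1-q^5y^2t^{-3}),&\psi_3(t)&:=(1-py)\,t^{-3}(1-py/t).
\end{align*}
Then $\cL_{m-1}(h\phi_j)=\cL_m(h\psi_j)$ for every Laurent polynomial $h$.
\end{lemma}

\begin{proof}
Let $\mu=r^k$ and $\nu=xr^{m-k}$. Since $r^3=p$, cancellation of factors gives
\[
\psi_j(\mu)Z_{m,k}=\phi_j(\mu)Z_{m-1,k},\qquad \psi_j(\nu)Z_{m,k}=\phi_j(\nu)Z_{m-1,k-1}.
\]
Multiply these by $h(\mu)$ and $h(\nu)$, respectively, and call the results $\mathsf f_k$ and $\mathsf g_k$. For $j=1,2,3$, the boundary term in \eqref{tel} is a multiple of
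\begin{align*}
&Z_{3n+1,n+1},\quad Z_{3n+1,n+1},\quad Z_{3n+3,n+2}&&\text{if }\epsilon=1,\\
&Z_{3n,n+1},\quad Z_{3n+2,n+2},\quad Z_{3n+3,n+2}&&\text{if }\epsilon=2.
\end{align*}
Lemma~\ref{lem:zero} shows that all of these vanish, apart from $Z_{1,1}$ with $\epsilon=1$. That term vanishes because of its factor $1-qx^2/p$.
\end{proof}

Fix $n$, and let $A_l,D_l,E_l,A_l^+$ denote $\cL_m(t^l)$ for $m=3n,\ 3n+1,\ 3n+2,\ 3n+3$, respectively.

\begin{proposition}\label{prop:moments}
In Lemma~\ref{lem:rec} take $X_N=L_{i,N}$, and write $a=a_n$, $a^+=a_{n+1}$, $c=c_n$ and $g=y^2c_{n-1}$. For $n\ge0$,
\begin{gather}
A_1=a,\qquad A_2=c+\zeta g-rya,\qquad A_3=a^++(r+\zeta^2)qyc+r^2y^2a-\zeta^2qyg,\label{A}\\
D_1=\frac{c+\zeta^2g}{1-qy},\qquad D_2=c-rya-\zeta^2qyD_1,\qquad D_3=a^++\zeta q^2yc,\label{D}\\
E_1=\frac{c-\zeta^2qya}{1-q^2y},\qquad E_2=\frac{(1+r^2y)c+qya}{1-q^2y},\qquad E_3=a^+.\label{E}
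\end{gather}
\end{proposition}

\begin{proof}
We use induction on $n$. Note that \eqref{II} reads $a^+=(1+q^2y)(c+qya)-q^2yg$. For $n=0$ we have $A_l=a(1-x^l)/(1-x)$ and
\[
(a,c,g)=\begin{cases}(1,\ 1+q-\zeta^2q^2,\ -\zeta^2q^2),&x=q,\\ (1-r,\ 1-r+q^2+q^4,\ q^4),&x=q^2.\end{cases}
\]
Substitution, using $1+\zeta+\zeta^2=0$, verifies \eqref{A}.

Assume \eqref{A} for some $n$. Lemma~\ref{lem:twist} with $j=1$ and $h=t,t^2,t^3$, together with \eqref{odd}, gives
\begin{align*}
A_1+qA_2&=D_1+\frac{\zeta}{qy}(D_2-D_3),\\
A_2+qyA_1&=(\zeta^2-ry)D_1+(1-\zeta^2)D_2,\\
A_3&=-qyD_1-ryD_2+D_3.
\end{align*}
The same choices with $j=2$ give
\begin{align*}
D_1+\zeta D_2&=E_1+\frac{\zeta^2}{q^2y}(E_2-E_3),\\
D_2+\zeta^2qyD_1&=(\zeta-r^2y)E_1+(1-\zeta)E_2,\\
D_3&=-q^2yE_1-r^2yE_2+E_3.
\end{align*}
The right sides have determinants $-(1-q^jy)^2/(q^jy)$ for $j=1,2$, so each system has a unique solution. The values \eqref{D} and \eqref{E} satisfy the second and third equations of each system identically in $a,a^+,c,g$. They reduce the first equation of each system to \eqref{II}. This proves \eqref{D} and \eqref{E}.

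Next take $j=3$ and $h=t^3$, $t^2+rt^4$, $t+t^5/(ry)$. The terms $E_4$ and $E_5$ cancel by \eqref{odd}. Dividing by $1-py$ and then using \eqref{E}, we get $A_1^+=E_3=a^+$ and
\begin{align*}
\frac{A_2^+-A_1^+}{py}+rA_1^+&=(1+py)E_2+\zeta(q^2+q^3)yE_1=(1-\zeta^2py)c+qya,\\
\frac{A_3^+-A_2^+}{p^2y^2}+\frac{A_2^+-pyA_1^+}{ry}&=(1+py)E_1+\zeta^2(1+q)E_2=(\zeta^2q-\zeta)c+r^2ya.
\end{align*}
Write $y_+=py$, $c^+=c_{n+1}$ and $g^+=y_+^2c$. By \eqref{I}, $q^4y^2a=c^+-a^+-y_+c-g^+$. Eliminating $a$ gives
\begin{align*}
A_2^+&=c^++\zeta g^+-ry_+a^+,\\
A_3^+&=(1+\zeta^2qy_+-r^2y_+)c^++\bigl(qy_++(p+r^2)y_+^2\bigr)a^+-(q^2+\zeta^2q)y_+g^+.
\end{align*}
In view of \eqref{II} at $n+1$, these are the formulas \eqref{A} at $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hick}]
Since $r^k-xr^{m-k}=r^k(1-xr^{m-2k})$, the formulas for $A_1$ and $E_1$ in Proposition~\ref{prop:moments} are \eqref{hi0} and \eqref{hi1}.
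\end{proof}

\section{The limiting identities and positivity}

Fix $e\in\{1,2,4\}$, put $z=q^e$, and let $B_\delta$ be the bilateral sum in \eqref{bil}. For every $k\in\mathbb Z$, its term of index $-k$ equals
\begin{equation}\label{neg}
\frac{Q^{k^2+\delta k}z^{-2k}}{(Q/z;Q)_k\,(z;Q)_\infty}.
\end{equation}
Consider partitions into parts congruent to $\pm e$ modulo $9$. For $j\ge0$, let $m_j$ and $m'_j$ be the multiplicities of $9j+e$ and $9j+9-e$. Let $h$ be the least $j$ with $m_j\ne1$, and let $d\ge0$ be the least integer such that $m'_j=0$ for all $j\ge d$.

\begin{proposition}\label{prop:part}
The series $B_1$ is the generating function of those partitions for which
\begin{itemize}
\item $d\ge1$ and $m'_j\ge2$ for all $j<d$; or
\item $d=0$ and $h$ is even.
\end{itemize}
The series $q^eB_0$ is the generating function of those for which
\begin{itemize}
\item $d\ge1$ and $m'_j\ge2$ for all $j<d-1$; or
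\item $d=0$, $h$ is even and $m_h\ge2$; or
\item $d=0$, $h$ is odd and $m_h=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k\ge1$, the expression \eqref{neg}, multiplied by $z^{1-\delta}$, generates the partitions of the first kind with $d=k$.

For $k\ge0$, the $k$th term of $B_1$ is $(-1)^k$ times the generating function of the partitions with $d=0$ and $h\ge k$. A partition with $d=0$ therefore has total weight $\sum_{k=0}^h(-1)^k$. The $k$th term of $zB_0$ imposes the further condition $m_k\ge1$. The total weight is then $\sum_{k=0}^h(-1)^k$ if $m_h\ge2$, and $\sum_{k=0}^{h-1}(-1)^k$ if $m_h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By \eqref{reflim} with $b=0$, the left sides of \eqref{sym0} and \eqref{sym1} tend to $F_{2i}$ and $F_{2i-1}$. On the right, the terms with $9k+e<-3n-1$ vanish. In every other term, the factor multiplying $(-q^e)^kQ^{\binom{k+1-\delta}2}$ is a power series in $q$. We may therefore let $n\to\infty$ termwise, and we obtain $J_3F_{2i-\delta}=B_\delta$. Nonnegativity follows from Proposition~\ref{prop:part}.

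Write $\theta(t):=(t,Q^5/t,Q^5;Q^5)_\infty$. Schlosser's bilateral Rogers--Ramanujan identities \cite[Theorem 2.1]{Sch} state that, for $\delta=0,1$,
\[
\sum_{k\in\mathbb Z}\frac{Q^{k^2+\delta k}z^{-2k}}{(Q/z;Q)_k}
=\frac{(z;Q)_\infty}{(z^2,Q/z^2;Q)_\infty}\bigl(\theta(z^5Q^{2-\delta})+z^{2\delta+1}\theta(z^5Q^{3+\delta})\bigr).
\]
Together with \eqref{neg}, this gives the second equality in \eqref{bil}.
\end{proof}

To pass from \eqref{bil} to \eqref{X1}, take $0<q<1$ and put
\[
\sigma(a):=(-1)^aq^{a(a-45)/90}(q^a,q^{45-a};q^{45})_\infty,\qquad \sigma(a_1,\dots,a_s):=\prod_j\sigma(a_j).
\]
Then $\sigma$ is an odd function on $\mathbb Z/45\mathbb Z$.

\begin{lemma}\label{lem:theta}
The identity
\[
\frac{\sigma(16)+\sigma(11)}{\sigma(1,8,10,17,19)}
=\frac1{\sigma(7,10,16,17)}+\frac1{\sigma(10,17,19,22)}-\frac1{\sigma(4,7,10,13)}
\]
holds, and it remains true when all arguments are multiplied by a unit modulo $45$.
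\end{lemma}

\begin{proof}
Weierstrass's three-term relation \cite[Exercise 2.16]{GR} says that the sum of $\sigma(a+b,a-b,c+d,c-d)$ over the cyclic permutations of $b,c,d$ is zero. For $(a,b,c,d)=(10,6,9,2)$, $(19,3,11,4)$ and $(21,9,8,5)$, it gives
\begin{align*}
\frac{\sigma(11)}{\sigma(1,8,17,19)}-\frac1{\sigma(7,16,17)}&=\frac{\sigma(3,12,15)}{\sigma(1,4,7,16,17,19)},\\
\frac{\sigma(16)}{\sigma(1,8,17,19)}-\frac1{\sigma(17,19,22)}&=-\frac{\sigma(14)}{\sigma(1,7,17,19)},\\
\frac1{\sigma(4,7,13)}&=\frac{\sigma(14)}{\sigma(1,7,17,19)}-\frac{\sigma(3,12,15)}{\sigma(1,4,7,16,17,19)}.
\end{align*}
Add these and divide by $\sigma(10)$. For a unit $m$, the function $a\mapsto\sigma(ma)$ is also odd, vanishes only at $0$, and satisfies Weierstrass's relation. The same proof applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
\emph{The symmetric identities.} Lemma~\ref{lem:theta} with the units $16,2,4,22,1,17$ turns the products in \eqref{bil} into the expressions for $F_1,\dots,F_6$ in \eqref{X1}, respectively. Analytic continuation removes the restriction $0<q<1$.

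Now consider the second formula in \eqref{symfin}. We have
\[
\Pi_n[\eta_0,\dots,\eta_j]=[t^{n-j}]\,\frac{t^n\Pi_n(1/t)}{\prod_{l=0}^j(1-\eta_lt)}\in\mathbb Z[q].
\]
For $j\le n/2$, this is congruent modulo $q^{3n}$ to $[t^{n-j}](t;Q)_{j+1}^{-1}$, which tends to $1/(Q;Q)_j$. Since $j\le n$, both indices in the denominator of the $j$th term of $\Lambda_{n,e}(\Pi_n)$ are at least $-(j+1)/2$. That term therefore has order at least $9(j+1)(j-3)/4$, uniformly in $n$. By Euler's identity,
\[
\lim_{n\to\infty}R_{i,3n}=\frac1{J_3(q^e,q^{9-e};Q)_\infty}\sum_{j\ge0}\frac{(-1)^jQ^{\binom{j+1}2}}{(Q;Q)_j}=P_i.
\]
With \eqref{dirlim}, this proves the first three identities in \eqref{KR}.

\emph{The other direct limits.} In \eqref{as0}--\eqref{hi1}, every term with $k\ge1$ is $O(q^{3n})$. The terms with $k=0$ show that $R_{i,N}\to P_i$ for $i=4,5$ and that $L_{i,N}\to\mathsf H_{i,\zeta}$. Shifting the summation indices in $\cS$ gives
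\begin{align*}
\cS(b-1,2b)&=\cS(b,2b)+q^b\cS(b+1,2b+3),\\
\cS(b-1,2b-3)&=\cS(b-1,2b)+q^{2b}\cS(b+2,2b+3).
\end{align*}
By \eqref{dirlim}, the limits of $R_{4,N},R_{5,N},L_{1,N},L_{2,N}$ are thus
\[
\cS(1,2),\qquad \cS(1,4)+q\cS(2,4),\qquad \cS(1,1)-\zeta q\cS(2,4),\qquad -\zeta^2\cS(0,-1)-\zeta\cS(0,2).
\]
This proves the rest of \eqref{KR}, and \eqref{X3}.

\emph{The other reflected limits.} Reflecting each factor gives
\begin{align*}
\Omega_{n,j}^*&=(-1)^nx^{-5n}p^{\binom{n+1}2-3n^2}y^{2j}\,\Omega_{n,j},\\
\Gamma_{m,k}(a^{-1};b^{-1})&=(-a)^mb^{\binom m2+k^2+2k}(ab^m)^{-k}\,\Gamma_{m,k}(a;b),
\end{align*}
and we recall that $\alpha^*=(y/q)\alpha$. Hence reflecting a right side of \eqref{as0}--\eqref{hi1} and multiplying by $\cN_{n,\delta}$ changes only the monomial at the front of the summand, as follows:
\[
\begin{array}{c|c|c|c|c}
\text{identity}&\delta&\text{monomial}&\text{replaced by}&\text{factor in the limit}\\\hline
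\eqref{as0}&0&y^{3k}&Q^{k^2}&G(Q)\\
\eqref{as1}&1&(Qy^3)^k&qx\,Q^{k^2+k}&qxH(Q)\\
\eqref{hi0}&0&(ry)^k&r^{k^2+k}&H(r)\\
\eqref{hi1}&1&(ry)^k&-\zeta r^{k^2-k}&-\zeta(G(r)+H(r))
\end{array}
\]
The rest of the $k$th summand is a power series. As $n\to\infty$ it tends to the direct limit of the whole sum, divided by $(Q;Q)_k$ or $(r;r)_k$. By \eqref{RR} and $\sum_kr^{k^2-k}/(r;r)_k=G(r)+H(r)$, the reflected limit is the direct limit times the factor in the last column.

On the left sides, \eqref{reflim} gives
\[
\cN_{n,\delta}R^*_{4,3n-1+\delta}\to q^{2\delta}F_{7+\delta},\qquad
\cN_{n,\delta}R^*_{5,3n-1+\delta}\to q^{2\delta-1}F_{9+\delta}.
\]
Since $R_{5,\delta-1}^*=q^{-1-\delta}R_{5,\delta-1}$, the first two rows prove \eqref{X2}. Similarly, \eqref{reflim} and \eqref{Tcont} give
\begin{align*}
\cN_{n,\delta}L^*_{1,3n-1+\delta}&\to(1-\zeta^2/q)T_\delta(0,2)+qT_\delta(-1,5)+q^{-1}T_\delta(1,2)=q^{-1}\cK^{(\delta)}_{1,\zeta^2},\\
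\cN_{n,\delta}L^*_{2,3n-1+\delta}&\to T_\delta(0,1)+qT_\delta(-1,4)-\zeta T_\delta(1,1)=-\zeta\cK^{(\delta)}_{2,\zeta^2}.
\end{align*}
Since $L_{1,-1}=-rL_{1,-1}^*$, the last two rows yield, for $i=1,2$,
\[
-\zeta\cK^{(0)}_{i,\zeta^2}=\mathsf H_{i,\zeta}H(r),\qquad
\cK^{(1)}_{i,\zeta^2}-\zeta\cK^{(0)}_{i,\zeta^2}=\mathsf H_{i,\zeta}\bigl(G(r)+H(r)\bigr).
\]
Subtract the first equation from the second, and replace $\zeta$ by $\zeta^2$. This proves \eqref{X4} and \eqref{new}.
\end{proof}

\section{Concluding remarks}

For each $x\in\{1,q,q^2\}$, Theorems~\ref{thm:sym}--\ref{thm:hick} evaluate three linearly independent combinations of $K_{1,N}(x)$, $K_{2,N}(x)$ and $K_{3,N}(x)$, when both values of $\zeta$ are counted. They therefore determine these polynomials for all $N$. Since $\det\mathbf D(x)=-px$, the evaluations \eqref{bil}, \eqref{X2}, \eqref{X4} and \eqref{new}, together with \eqref{Tcont}, determine every $T_\delta(a,b)$.

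Two questions are not settled here. In the symmetric case the single sums \eqref{sym0} and \eqref{sym1} do not terminate, while the summands of the terminating formula \eqref{symfin} are not products. We do not know whether a terminating single sum of products exists. Also, the proofs are algebraic. A bijective proof that the partitions of Proposition~\ref{prop:part} account for the reflected limits remains to be found.

\end{document}
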